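# A Short Proof of the Trade-off Between the Error Exponent and the Excess-Rate Exponent of Variable-Rate Slepian–Wolf Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weinberger and Merhav showed that any assignment of rates to source types can be realized by variable-rate Slepian–Wolf codes whose error exponent is governed by the fixed-composition reliability function, and whose excess-rate exponent is governed by the assigned rates. We give a short, self-contained proof. The encoder appends letters to the source block until it lies in one of a bounded number of type classes, and then names a permutation that turns it into a channel codeword. A matching converse shows that type-dependent codes are optimal at every error exponent. We also derive the single-letter bounds on the trade-off directly, and correct the original statements at some boundary rates.

## I. Introduction

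Slepian and Wolf [1] proved that a memoryless source can be compressed to its conditional entropy even when the side information reaches only the decoder. Error exponents for fixed-rate Slepian–Wolf (SW) codes were found by Gallager [2] and by Csiszár and Körner [3], [4]. Ahlswede and Dueck [5] related them to channel coding by covering each type class with permuted copies of a channel code.

Variable-rate codes can do better. Under an average-rate constraint, only the types near the source distribution matter, and Chen, He, Jagmohan and Lastras-Montaño [6] identified the best exponent with a fixed-composition reliability function. Weinberger and Merhav [7] constrained instead the probability that the rate exceeds a threshold. Their central result [7, Theorem 5] realizes an arbitrary assignment of rates to types, and it underlies their description of the trade-off. Later work concerns typical random codes [8], quantum side information [9] and expurgation [10]. We know of no other proof of that theorem.

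The difficulty is uniformity. The reliability function supplies, for each distribution separately, codes whose types only converge to it. The source produces all types at once, and the assigned rates need not depend continuously on the type. In this paper, we resolve this by lengthening the source block. A longer block with slightly more of every letter is reached by appending, so the exact type of the channel code becomes irrelevant. The proof uses only type counting, the deletion of the worse half of a code, and a union bound.

Section II contains the definitions. Section III states the converse and the main theorem. Section IV identifies the optimal rate function, Section V gives the single-letter bounds, and Section VI summarizes. Appendix A contains the proofs, and Appendix B treats the boundary rates. Result numbers in [7] refer to its arXiv version.

## II. Problem Formulation

### A. Notation Conventions

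Alphabets are finite, logarithms are natural, and $[u]_+=\max\{u,0\}$. The source distribution is $P_{XY}=P\times W$, where $P$ is strictly positive on $\mathcal X$. We abbreviate $D(Q\|P)$ to $D(Q)$, which is a finite continuous function of $Q$. Inequalities between vectors hold letter by letter.

The type of $\mathbf x$ is $\hat Q_{\mathbf x}$. The set of types of length $n$ is $\mathcal P_n$, their union over $n$ is $\mathcal P$, and the class of $Q\in\mathcal P_n$ is $\mathcal T_n(Q)$. We use the standard estimates [11, Ch. 2]

$$
|\mathcal P_n|\le (n+1)^{|\mathcal X|},\qquad
|\mathcal T_n(Q)|=e^{nH(Q)+O(\log n)},\qquad
P^n(\mathcal T_n(Q))=e^{-nD(Q)+O(\log n)},
$$

which are uniform in $Q$, and their versions for joint and conditional types. We write $a_n\mathrel{\dot\le}b_n$ if $a_n\le e^{o(n)}b_n$.

### B. Slepian–Wolf Coding

An SW code $\mathcal S_n$ has an encoder $s_n$ from $\mathcal X^n$ into a binary prefix code, and a decoder that estimates $\mathbf X$ from $s_n(\mathbf X)$ and $\mathbf Y$. Blocks with the same codeword form a *bin*. The rate of a block is $r(\mathbf x)=|s_n(\mathbf x)|(\log 2)/n$. By Kraft's inequality, at most $e^{nR}$ codewords have rate at most $R$.

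Let $p_e(\mathcal S_n)$ be the error probability, and let $p_r(\mathcal S_n,R)=\mathbb P\{r(\mathbf X)\ge R\}$. For a sequence $\mathcal S=\{\mathcal S_n\}$, put

$$
\mathcal E_e^-(\mathcal S)=\liminf_{n\to\infty}-\tfrac1n\log p_e(\mathcal S_n),\qquad
\mathcal E_r(\mathcal S,R)=\liminf_{n\to\infty}-\tfrac1n\log p_r(\mathcal S_n,R).
$$

Define $\mathcal E_e^+(\mathcal S)$ like $\mathcal E_e^-(\mathcal S)$, with a limit superior.

A code is *type-dependent* if $r(\mathbf x)$ is a function of $\hat Q_{\mathbf x}$. A *rate function* is an arbitrary map $\rho:\mathcal P\to[0,\infty)$.

### C. Channel Coding

A fixed-composition code for $W$ is a nonempty subset $\mathcal C$ of a type class, together with a decoder. Its maximal error probability is denoted by $\lambda(\mathcal C)$.

For $R\le H(Q)$, call $E\ge0$ *achievable* at $(R,Q)$ if, for every $\delta>0$, there are types $Q_m\to Q$ and codes $\mathcal C_m\subseteq\mathcal T_m(Q_m)$ with

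$$
\liminf_{m\to\infty}\tfrac1m\log|\mathcal C_m|\ge R-\delta,\qquad
\liminf_{m\to\infty}-\tfrac1m\log\lambda(\mathcal C_m)\ge E-\delta. \tag{1}
$$

The *infimum reliability function* $\underline E^*(R,Q)$ is the supremum of the achievable $E$. The *supremum reliability function* $\overline E^*(R,Q)$ uses a limit superior in the second condition. These are the functions of [7]: average and maximal error give the same definition, since one may delete the worse half of the codewords.

Both functions are nonincreasing in $R$, and the slack $\delta$ makes them left-continuous. Both are infinite for $R\le0$, where one codeword suffices.

## III. Error and Excess-Rate Exponents

### A. Previous Work

The passage between channel codes and SW codes within one type class is due to Ahlswede and Dueck [5], and it rests on Ahlswede's covering lemma [12]. To serve all types near $P$, the proof of [6, Theorem 1] pads the *codewords* of one channel code. This requires the source block to contain each letter at least as often as a codeword does, which can fail near the boundary of the simplex.

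The proof in [7] truncates the source block and edits it into one of finitely many positive types. It transmits the edits, and the decoder simulates side information at the edited positions. This takes two lemmas on types [7, Lemmas 20, 21] and a single-type coding theorem [7, Theorem 2]. It also requires optimal channel codes of exactly prescribed types, obtained through three more lemmas [7, Lemmas 24–26].

We retain the finite set of types and the simulated side information from [7], and the letter-by-letter comparison from [6]. The change is to round the source type upward and pad the *source block*. None of the intermediate results just listed is then needed.

### B. Bounds on Exponents for General SW Codes

For a rate function $\rho$, define

$$
\underline E(\rho)=\inf_{Q\in\mathcal P}\big\{D(Q)+\underline E^*(H(Q)-\rho(Q),Q)\big\},\qquad
F_\rho(R)=\inf_{Q\in\mathcal P:\ \rho(Q)>R}D(Q),
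$$

where $\inf\emptyset=\infty$. Define $\overline E(\rho)$ in the same way from $\overline E^*$. The function $F_\rho$ is nondecreasing, and $F_\rho(R-)$ denotes its left limit.

We begin with a converse, which takes the place of [7, Theorems 3, 4]. It bounds both exponents through a single rate function.

**Theorem 1.** *For every sequence $\mathcal S$ of SW codes there is a rate function $\rho$ such that*

$$
\mathcal E_e^-(\mathcal S)\le\underline E(\rho),\qquad
\mathcal E_e^+(\mathcal S)\le\overline E(\rho),\qquad
\mathcal E_r(\mathcal S,R)\le F_\rho(R)\quad\text{for all }R.
$$

The next result is the main theorem [7, Theorem 5].

**Theorem 2.** *For every rate function $\rho$ there are a sequence $\mathcal S$ of type-dependent codes and numbers $\eta_n\to0$ such that*

$$
\mathcal E_e^-(\mathcal S)\ge\underline E(\rho) \tag{2}
$$

*and, for all large $n$,*

$$
p_r(\mathcal S_n,R+\eta_n)\le e^{-n[F_\rho(R)-\eta_n]}\quad\text{for all }R. \tag{3}
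$$

*In particular, $\mathcal E_r(\mathcal S,R)\ge F_\rho(R-)$ for every $R$, so that*

$$
\mathcal E_r(\mathcal S,R)\ge F_\rho(R) \tag{4}
$$

*outside the at most countably many jumps of $F_\rho$. If $\underline E([\rho-\gamma]_+)\to\underline E(\rho)$ as $\gamma\downarrow0$, then $\mathcal S$ can be chosen to satisfy (2) and (4) for every $R>0$.*

The idea of the proof is as follows. Choose a finite set of positive distributions $V$ such that every $Q$ satisfies $Q\le(1+\delta)V$ for one of them. For each $V$, take a good channel code of length about $(1+2\delta)n$. Its type is close to $V$, so its codewords contain every letter at least as often as the source block does. The encoder can therefore complete the block to a rearranged codeword. It sends the appended letters and the index of a permutation.

*Remark.* In [7], inequality (4) is stated with no exceptions. The proof there bounds the exponent at $R+\varrho$ and lets $\varrho\downarrow0$, which yields $F_\rho(R-)$. The exception cannot be removed: Appendix B gives a rate function for which no code sequence satisfies both (2) and (4) at a jump.

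## IV. Optimal Rate Functions

Fix a target error exponent $\mathsf E_e$, and let

$$
\rho^*(Q)=\min\big\{R\ge0:\ D(Q)+\underline E^*(H(Q)-R,Q)\ge\mathsf E_e\big\}.
$$

The set contains $H(Q)$, and the minimum exists by left-continuity of $\underline E^*$.

**Corollary 3.** *Every sequence with $\mathcal E_e^-(\mathcal S)\ge\mathsf E_e$ has $\mathcal E_r(\mathcal S,R)\le F_{\rho^*}(R)$ for all $R$. Some sequence of type-dependent codes has $\mathcal E_e^-(\mathcal S)\ge\mathsf E_e$ and $\mathcal E_r(\mathcal S,R)\ge F_{\rho^*}(R-)$ for all $R$.*

*Proof.* We have $\underline E(\rho)\ge\mathsf E_e$ if and only if $\rho\ge\rho^*$, and in that case $F_\rho\le F_{\rho^*}$. Apply Theorems 1 and 2. ∎

Thus type-dependent codes are optimal for every $\mathsf E_e$, apart from the jump rates. In [7], this conclusion required the infimum and supremum reliability functions to agree.

## V. Excess-Rate Performance

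We turn to the computable bounds of [7, Theorem 15]. Fix $R>0$ and $\mathsf E_r>0$. Let $\mathcal K$ be the set of distributions $U$ on $\mathcal X\times\mathcal Y$ with $U\ll P_{XY}$ and $D(U_X)\le\mathsf E_r$. Let $\mathcal K'$ be the set of distributions $U$ on $\mathcal X\times\mathcal X$ with $U_X=U_{\tilde X}$ and $D(U_X)\le\mathsf E_r$. Define

$$
B(U)=-\sum_{a,b}U(a,b)\log\sum_y\sqrt{W(y|a)W(y|b)},
$$

$$
e_{\rm rb}(t)=\min_{U\in\mathcal K}\big\{D(U\|P_{XY})+t[R-H_U(X|Y)]\big\},
$$

$$
e_{\rm ex}(t)=\min_{U\in\mathcal K'}\big\{D(U_X)+B(U)+t[R-H_U(X|\tilde X)]\big\},
$$

and let $R_\infty=\max_{U\in\mathcal K}H_U(X|Y)$.

**Theorem 4.** *Some sequence of type-dependent codes has $\mathcal E_r(\mathcal S,R)\ge\mathsf E_r$ and*

$$
\mathcal E_e^-(\mathcal S)\ge\max\Big\{\sup_{0\le t\le1}e_{\rm rb}(t),\ \sup_{t\ge1}e_{\rm ex}(t)\Big\}.
$$

*Conversely, if $R\ne R_\infty$, every sequence with $\mathcal E_r(\mathcal S,R)\ge\mathsf E_r$ has $\mathcal E_e^+(\mathcal S)\le\sup_{t\ge0}e_{\rm rb}(t)$.*

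In [7], this theorem is reached through the optimal rate functions and three channel coding bounds. Our proof applies the classical estimates [2]–[4] directly to the source. The excluded rate is the usual exceptional point of the sphere-packing bound. It is not excluded in [7, Theorem 15], but Appendix B shows that the converse can fail there.

## VI. Summary

Appending letters to the source block lets finitely many channel codes serve every source type. This gives a short proof of the theorem of Weinberger and Merhav for arbitrary rate functions. Together with the converse, it determines the trade-off in terms of the infimum reliability function. Evaluating that function at low rates remains a problem in channel coding. The explicit rate-function formulas and numerical algorithms of [7] were not revisited.

## Appendix A: Proofs

We use Ahlswede's covering lemma [12], and include its proof.

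**Lemma 5.** *Let $\mathcal T\subseteq\mathcal X^m$ be a type class, and let $\emptyset\ne\mathcal C\subseteq\mathcal T$. There is a list of $J=\lfloor(|\mathcal T|/|\mathcal C|)\,m\log|\mathcal X|\rfloor+1$ coordinate permutations such that each word of $\mathcal T$ is mapped into $\mathcal C$ by at least one of them.*

*Proof.* Draw the permutations independently and uniformly. A given word is missed with probability $(1-|\mathcal C|/|\mathcal T|)^J<|\mathcal X|^{-m}$, and there are at most $|\mathcal X|^m$ words. ∎

### Proof of Theorem 1

For each $Q\in\mathcal P$, choose types $Q_n\in\mathcal P_n$ tending to $Q$, and write $\mathcal T_n=\mathcal T_n(Q_n)$. Let $\mu_n$ be a median of $r$ on $\mathcal T_n$, and set

$$
\rho(Q)=\min\{H(Q),\ \limsup_n\mu_n\}.
$$

If $\rho(Q)>R$, then $p_r(\mathcal S_n,R)\ge\frac12P^n(\mathcal T_n)$ infinitely often. Hence $\mathcal E_r(\mathcal S,R)\le D(Q)$, which proves the last inequality.

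For the error bounds, we may assume $\rho(Q)<H(Q)$, since otherwise $Q$ contributes an infinite term. By Markov's inequality, at least three quarters of the blocks in $\mathcal T_n$ have conditional error probability at most $4p_e(\mathcal S_n)/P^n(\mathcal T_n)$. At least one quarter of $\mathcal T_n$ therefore has both this property and rate at most $\mu_n$.

These blocks occupy at most $e^{n\mu_n}$ bins. The most populated one, with the SW decoder for that bin, gives a channel code $\mathcal C_n\subseteq\mathcal T_n$ with

$$
|\mathcal C_n|\ge\tfrac14|\mathcal T_n|e^{-n\mu_n},\qquad
\lambda(\mathcal C_n)\le4p_e(\mathcal S_n)/P^n(\mathcal T_n).
$$

By (1), $\underline E^*(H(Q)-\rho(Q),Q)\ge\mathcal E_e^-(\mathcal S)-D(Q)$. The same holds for $\overline E^*$ and $\mathcal E_e^+$. ∎

### Proof of Theorem 2

Let $p=\min_aP(a)$ and $c=5+6\log(1/p)$. Fix an integer $k\ge3|\mathcal X|$, and put $\delta=|\mathcal X|/k$ and $L=\min\{\underline E(\rho),k\}$. We construct, for all large $n$, a type-dependent code with

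$$
p_e(\mathcal S_n)\le e^{-n(L-c\delta)},\qquad
p_r(\mathcal S_n,R+c\delta)\le e^{-n(F_\rho(R)-c\delta)}\quad\text{for all }R. \tag{A.1}
$$

Replacing $\rho$ by $\min\{\rho,H\}$ preserves $\underline E(\rho)$ and cannot decrease $F_\rho$. We may thus assume $\rho\le\log|\mathcal X|\le\log(1/p)$.

*Codebook construction.* Let $\mathcal G$ be the set of strictly positive types in $\mathcal P_{k+|\mathcal X|}$. Every distribution $Q$ satisfies

$$
Q\le(1+\delta)V\quad\text{for some }V\in\mathcal G. \tag{A.2}
$$

Indeed, the positive integers $\lfloor kQ(a)\rfloor+1$ have sum at most $k+|\mathcal X|=k(1+\delta)$. Increase one of them until equality holds, and normalize.

Put $\ell=\lceil2\delta n\rceil$ and $m=n+\ell$, so that $\ell\le3\delta n\le n$ for large $n$. Each $V\in\mathcal G$ satisfies $\underline E^*(H(V)-\rho(V),V)\ge L-D(V)$. Apply (1) with slack $\delta/2$. Since $\mathcal G$ is finite, for all large $n$ every $V\in\mathcal G$ has a type class $\mathcal T_V=\mathcal T_m(V_m)$ and a code $\mathcal C_V\subseteq\mathcal T_V$ with

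$$
|\mathcal T_V|/|\mathcal C_V|\le e^{m(\rho(V)+\delta)},\qquad
\lambda(\mathcal C_V)\le e^{-m(L-D(V)-\delta)}, \tag{A.3}
$$

$$
P^m(\mathcal T_V)\le e^{-m(D(V)-\delta)},\qquad
mV_m\ge n(1+\delta)V. \tag{A.4}
$$

Here (A.4) holds because $V_m\to V$, $V$ is strictly positive, and $m\ge(1+2\delta)n$. For each $V$, fix a list of permutations as in Lemma 5.

*Encoding.* Given $\mathbf x$, choose $V$ as a function of $\hat Q_{\mathbf x}$ according to (A.2). By (A.4), $n\hat Q_{\mathbf x}\le mV_m$. Hence there is a word $\mathbf z\in\mathcal X^\ell$ with $(\mathbf x,\mathbf z)\in\mathcal T_V$, and a listed permutation $\pi$ with $\pi(\mathbf x,\mathbf z)\in\mathcal C_V$.

Send $V$, then $\mathbf z$, then the index of $\pi$. The first two fields have fixed length, and the length of the third is determined by $V$. This is a type-dependent prefix code. By Lemma 5 and (A.3), for large $n$,

$$
n\,r(\mathbf x)\le\ell\log|\mathcal X|+m(\rho(V)+\delta)+O(\log n)<n(\rho(V)+c\delta). \tag{A.5}
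$$

*Decoding.* Draw $\mathbf y'$ from $W^\ell(\cdot|\mathbf z)$, and apply the decoder of $\mathcal C_V$ to $\pi(\mathbf y,\mathbf y')$. Undo $\pi$ and output the first $n$ letters.

Given $\mathbf x$, the word $\pi(\mathbf Y,\mathbf Y')$ is distributed as the output of $W^m$ on the codeword $\pi(\mathbf x,\mathbf z)$. The conditional error probability is therefore at most $\lambda(\mathcal C_V)$. The maximum a posteriori decoder for the same encoder is deterministic and has no larger overall error probability, so the randomness can be removed.

*Analysis.* Let $\mathcal A_V$ be the set of blocks assigned to $V$. The map $\mathbf x\mapsto(\mathbf x,\mathbf z)$ is an injection of $\mathcal A_V$ into $\mathcal T_V$, and $P^\ell(\mathbf z)\ge p^\ell$. Thus

$$
P^n(\mathcal A_V)\le p^{-\ell}P^m(\mathcal T_V)\le p^{-\ell}e^{-m(D(V)-\delta)}.
$$

Combining this with (A.3) and (A.5) gives

$$
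p_e(\mathcal S_n)\le\sum_VP^n(\mathcal A_V)\lambda(\mathcal C_V)\le|\mathcal G|\,p^{-\ell}e^{-m(L-2\delta)},
$$

$$
p_r(\mathcal S_n,R+c\delta)\le\sum_{V:\ \rho(V)>R}P^n(\mathcal A_V)\le|\mathcal G|\,p^{-\ell}e^{-m(F_\rho(R)-\delta)}.
$$

For large $n$ we have $|\mathcal G|\le e^{\delta n}$, $\ell\le3\delta n$ and $n\le m\le2n$, so (A.1) follows.

Finally, choose $n_k$ strictly increasing in $k$ such that (A.1) holds for $n\ge n_k$. Use the $k$th construction when $n_k\le n<n_{k+1}$. This proves (2) and (3), with $\eta_n=c|\mathcal X|/k$. For $R'<R$ we eventually have $R'+\eta_n\le R$, so $\mathcal E_r(\mathcal S,R)\ge F_\rho(R')$.

For the last assertion, run the $k$th construction with $\rho_k=[\rho-c\delta]_+$. Then $\underline E(\rho_k)\to\underline E(\rho)$ by hypothesis, and $F_{\rho_k}(R-c\delta)=F_\rho(R)$ whenever $R\ge c\delta$. So (A.1) gives (2), and (4) for every $R>0$. ∎

### Proof of Theorem 4

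*Achievability.* Consider the type-dependent codes with $r(\mathbf x)<R$ whenever $D(\hat Q_{\mathbf x})\le\mathsf E_r$. They satisfy $p_r(\mathcal S_n,R)\mathrel{\dot\le}e^{-n\mathsf E_r}$. At each large $n$, take one with the least error probability, which exists because that probability takes finitely many values. It suffices to exhibit, for each fixed $t$ and $0<\gamma<R$, codes in this class whose exponent is within $t\gamma$ of the claimed value.

The encoder first sends the type $Q$ of $\mathbf x$. If $D(Q)>\mathsf E_r$, it then sends $\mathbf x$ uncoded. The other blocks are assigned independently and uniformly to $K=\lceil e^{n(R-\gamma)}\rceil$ bins, and the bin index is sent. Decoding takes place within the announced type class and bin.

For $0\le t\le1$, decode by minimum empirical conditional entropy. If $(\mathbf x,\mathbf y)$ has joint type $U$, at most $e^{nH_U(X|Y)+O(\log n)}$ blocks score at least as well as $\mathbf x$. The union bound and $\min\{1,u\}\le u^t$ give

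$$
\mathbb E\,p_e\mathrel{\dot\le}\max_{U\in\mathcal K}e^{-nD(U\|P_{XY})}e^{-nt[R-\gamma-H_U(X|Y)]}=e^{-n[e_{\rm rb}(t)-t\gamma]}.
$$

Some bin assignment attains this bound.

For $t\ge1$, we use Gallager's expurgation method [13, Sec. 5.7]; see also [10] for SW codes. Decode by maximum likelihood, and let $\epsilon(\mathbf x)$ be the conditional error probability. The union–Bhattacharyya bound and the subadditivity of $u^{1/t}$ give, for $\mathbf x\in\mathcal T_n(Q)$,

$$
\mathbb E\big[\epsilon(\mathbf x)^{1/t}\big]\le\frac1K\sum_{\tilde{\mathbf x}\in\mathcal T_n(Q)}e^{-nB(\hat Q_{\mathbf x\tilde{\mathbf x}})/t}
\le\beta:=(n+1)^{|\mathcal X|^2}e^{-n[e_{\rm ex}(t)-D(Q)-t\gamma]/t}.
$$

The second inequality groups the terms by joint type $U$, and uses $H_U(\tilde X|X)=H_U(X|\tilde X)$.

For some bin assignment, at least half of $\mathcal T_n(Q)$ therefore has $\epsilon(\mathbf x)\le(2\beta)^t$. By Lemma 5, $O(n)$ permutations suffice to move every block into this half. Send the index of such a permutation and the bin of the permuted block, and let the decoder permute $\mathbf y$ accordingly. Every block of type $Q$ now has error probability at most $(2\beta)^t$. Summing over types gives $p_e\mathrel{\dot\le}e^{-n[e_{\rm ex}(t)-t\gamma]}$.

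In both constructions, blocks with $D(\hat Q_{\mathbf x})\le\mathsf E_r$ have rate $R-\gamma+O((\log n)/n)<R$, as required.

*Converse.* Take $U\in\mathcal K$ with $D(U_X)<\mathsf E_r$ and $H_U(X|Y)>R$. Choose joint types $U_n\to U$ supported within the support of $U$, and condition on $(\mathbf X,\mathbf Y)$ having type $U_n$.

Then $\mathbf X$ is uniform on a type class of probability $e^{-nD(U_X)+o(n)}$. Since $\mathcal E_r(\mathcal S,R)>D(U_X)$, the conditional probability of $r(\mathbf X)\ge R$ tends to zero. Given also $\mathbf Y$, the block is uniform on $e^{nH_U(X|Y)+o(n)}$ words. At most $e^{nR}$ of them have rate below $R$ and are decoded correctly. The conditional error probability thus tends to one, and

$$
\mathcal E_e^+(\mathcal S)\le D(U\|P_{XY}). \tag{A.6}
$$

The objective in $e_{\rm rb}(t)$ is continuous, convex in $U$ on the compact convex set $\mathcal K$, and affine in $t$. Under these conditions the minimax theorem [14] allows $\sup_t$ and $\min_U$ to be exchanged, giving

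$$
\sup_{t\ge0}e_{\rm rb}(t)=\min\{D(U\|P_{XY}):\ U\in\mathcal K,\ H_U(X|Y)\ge R\}. \tag{A.7}
$$

If $R>R_\infty$, this is infinite and there is nothing to prove. If $R<R_\infty$, mix a maximizer of $H_U(X|Y)$ over $\mathcal K$ with a small amount of $P_{XY}$. The result $U^0$ satisfies $D(U^0_X)<\mathsf E_r$ and $H_{U^0}(X|Y)>R$.

Let $U^*$ attain (A.7). By convexity of divergence and concavity of conditional entropy, $(1-\theta)U^*+\theta U^0$ satisfies both strict inequalities for $0<\theta\le1$. Apply (A.6) to this mixture and let $\theta\downarrow0$. ∎

## Appendix B: Boundary Rates

In both examples, $W$ is a binary symmetric channel with crossover probability $q\in(0,\frac12)$.

*Inequality (4) at a jump.* Let $P$ be uniform and $\rho\equiv\log2$. Then $\underline E(\rho)=\infty$ and $F_\rho(\log2)=\infty$. Suppose that (4) holds at $R=\log2$. Each block has probability $2^{-n}$, so for large $n$ all codewords must have fewer than $n$ bits. Two blocks then share a bin, and for any $\mathbf y$ one of them is decoded incorrectly. Hence $p_e(\mathcal S_n)\ge(q/2)^n$, contradicting (2).

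*The converse of Theorem 4 at $R_\infty$.* Take $P(1)<Q^\circ(1)<\frac12$ and $\mathsf E_r=D(Q^\circ)$. Then $R_\infty=H(Q^\circ)$, and at $R=R_\infty$ the value (A.7) is finite, since the product of $Q^\circ$ and $P_Y$ is feasible. However, sending the type of $\mathbf x$ and its index in the type class makes no errors and uses rate $H(\hat Q_{\mathbf x})+o(1)$. The excess-rate exponent of this code at $R_\infty$ is $\min\{D(Q):H(Q)\ge H(Q^\circ)\}=\mathsf E_r$.
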